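# The converse theorem for quasimodular differential equations in all orders and for all Fuchsian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasimodular form of depth less than $n$ determines a modular differential equation of order $n$ with apparent singularities. Lin and Yang proved that for $n=2$ and three particular groups, these equations are characterized by their local exponents. We determine all pairs $(\Gamma,n)$, with $\Gamma$ a Fuchsian group of finite covolume, for which such a characterization holds. It holds exactly when $\Gamma$ has no cusp forms of weights $4,6,\dots,2n$. In every other case it fails for every admissible choice of singular points and exponents. We also prove an existence theorem for equations with prescribed exponents, with a product formula for their number.

## 1. Introduction

The best previous converse theorems that I know of are these.

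* Lin and Yang [LY] treat order 2, with arbitrary apparent singularities, on $\Gamma_0^+(N)$ for $N=1,2,3$. Saber and Sebbar [SS] treat the potentials proportional to $E_4$ on $\mathrm{SL}_2(\mathbb Z)$.
* Chen, Lin and Yang [CLY] treat order 3, with arbitrary apparent singularities, on $\mathrm{SL}_2(\mathbb Z)$.
* Grabner [G] treats orders at most 5 on $\mathrm{SL}_2(\mathbb Z)$, for the equations attached to his balanced quasimodular forms. These have no singularities in $\mathbb H$ away from the elliptic points.

In order 2, equations with prescribed exponents are counted in [LY, GLY]. Eremenko and Tarasov [ET] count them for any three non-apparent singularities on the sphere and relate them to hypergeometric equations. For order 3 on $\mathrm{SL}_2(\mathbb Z)$, [CLY] discusses an existence criterion.

Theorem A below settles the converse problem for all groups and orders. With arbitrary apparent singularities, it proves the converse

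* in order 2 for every triangle group;
* in order 3 for every triangle group with an elliptic point of order 2, including all Hecke groups;
* in orders 4 and 5 for every triangle group $(2,3,m)$, including $\mathrm{SL}_2(\mathbb Z)$.

It also proves that this list is complete. Cocompact groups are allowed. The characterization involves a global congruence, which is automatic in the settings of [LY] and [CLY]. Theorem B extends the existence and counting results to all groups and orders.

The positive part of Theorem A adapts Katz's rigidity argument [K, §1.1]. Theorem B adapts the leading-term method that Feigin, Frenkel and Rybnikov [FFR] used for opers on $\mathbb P^1$. For cocompact triangle groups, the list above also appears in Larsen, Lubotzky and Marion [LLM, §2], as the list of infinitesimally rigid principal representations of type $A$.

## 2. Definitions and results

Let $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ be discrete, of finite covolume, and contain $-I$. Let $X$ be the compactification of $\Gamma\backslash\mathbb H$, of genus $g$. For $x\in X$, let $e_x$ be the order of the stabilizer in $\Gamma/\pm I$ of a point above $x$, so $e_x=\infty$ at cusps. Put
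$$\chi=2g-2+\sum_x(1-1/e_x)>0.$$
Put $\varepsilon_x=e_x$ for $x\in\Gamma\backslash\mathbb H$, and $\varepsilon_x=1$ at cusps.

Write $(y|_k\gamma)(z)=(cz+d)^{-k}y(\gamma z)$. A cusp is always moved to $\infty$, with width 1, by the slash operator, and $q=e^{2\pi iz}$. Orders and exponents at $x$ are measured in $z-z_0$, where $z_0\in\mathbb H$ lies above $x$, or in $q$ at a cusp. Thus a local coordinate of $X$ at $x$ has order $\varepsilon_x$.

Throughout, $n=r+1\ge2$ and $\partial=d/dz$.

### Modular differential equations

A *MODE* of order $n$ is an operator
$$L=\partial^n+Q_2\partial^{n-2}+\dots+Q_n$$
such that $L(y|_{-r}\gamma)=(Ly)|_{r+2}\gamma$ for all $\gamma\in\Gamma$. We require $L$ to be Fuchsian: each $Q_j$ is meromorphic on $\mathbb H$ with poles of order at most $j$, and at each cusp the coefficients are holomorphic at $q=0$. For $n=2,3$ these are the Fuchsian MODEs of [LY, CLY].

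An *exponent datum* $R$ assigns to each $x\in X$ integers
$$0=a_0(x)\le a_1(x)\le\dots\le a_r(x).$$
They must be distinct unless $x$ is a cusp, and equal to $0,1,\dots,r$ for all but finitely many $x$. Put
$$w(x)=\sum_i(a_i(x)-i)\ \text{ on }\Gamma\backslash\mathbb H,\qquad w(x)=\sum_i a_i(x)\ \text{ at cusps}.$$

Let $\mathcal M(R)$ be the set of MODEs that have exponents $a_i(x)-w(x)/n$ at every $x$ and no logarithmic solutions at points of $\mathbb H$. Nothing is assumed about logarithms at cusps.

The exponents of a MODE sum to $nr/2$ on $\mathbb H$ and to $0$ at cusps. So the sets $\mathcal M(R)$ partition the MODEs that are apparent on $\mathbb H$ and have integer exponent differences at the cusps.

Call $R$ *equidistributed* if, at each elliptic point $x$, the numbers of $a_i(x)$ in any two residue classes modulo $e_x$ differ by at most one.

Call $R$ *admissible* if there are integers $s(x)$, zero unless $x$ is elliptic, with the following two properties.

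* **(A1)** At each elliptic point, $\{a_i(x)-s(x)\}_i\equiv\{0,1,\dots,r\}\pmod{e_x}$ as multisets.
* **(A2)** The sum of the numbers $d(x)=(w(x)-ns(x))/\varepsilon_x$ is divisible by $n$.

Condition (A1) implies that each $d(x)$ is an integer and that $R$ is equidistributed.

### Quasimodular equations

A *meromorphic quasimodular form* of even weight $k$ and depth at most $r$ is a meromorphic function $f$ on $\mathbb H$ satisfying
$$(f|_k\gamma)(z)=\sum_{j=0}^r f_j(z)\Big(\frac c{cz+d}\Big)^j\qquad(\gamma\in\Gamma)\tag{1}$$
for fixed meromorphic functions $f_j$, together with the following cusp condition. Let $U_f$ be the span of all $f|_{k-r}\gamma$. At each cusp, the elements of $U_f$ must be polynomials in $z$ with coefficients meromorphic at $q=0$. Replacing "meromorphic" by "holomorphic" gives the usual quasimodular forms.

For $f\ne0$, the space $U_f$ has dimension $n$ by Lemma 1 below. Let $W_f$ be its Wronskian, introduced by Pellarin [P]. Let $L_f$ be the monic operator with solution space $W_f^{-1/n}U_f$. Call $L$ *quasimodular* if $L=L_f$ for some $f$.

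Multiplying $f$ by a nonzero meromorphic modular form $B$, of any weight and multiplier system, multiplies $U_f$ by $B$ and does not change $L_f$. The last nonzero $f_j$ in (1) is modular, so dividing by it removes any multiplier system. Hence allowing characters gives no further equations, and we may always take $f$ of weight 0 with trivial multiplier.

### Results

Let $S_{2j}(\Gamma)$ be the space of cusp forms of weight $2j$. For cocompact $\Gamma$ this means all holomorphic forms. Put
$$\delta=\sum_{j=2}^n\dim S_{2j}(\Gamma).$$

**Theorem A.**

1. Every quasimodular equation lies in $\mathcal M(R)$ for an admissible $R$. Its monodromy at each cusp is a single Jordan block.
2. If $\delta=0$ and $R$ is admissible, then every member of $\mathcal M(R)$ is quasimodular.
3. If $\delta>0$ and $R$ is admissible, then $\mathcal M(R)$ is infinite and has only finitely many quasimodular members. Each of these is a limit of non-quasimodular members having a single Jordan block at every cusp.
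4. We have $\delta=0$ exactly when $\Gamma$ is a triangle group whose signature $e_1\le e_2\le e_3\le\infty$ appears in this table.

| Order $n$ | Signature |
|---|---|
| $2$ | any |
| $3$ | $(2,e_2,e_3)$ |
| $4,\ 5$ | $(2,3,e_3)$ |

The form in part 2 can be made explicit. When $g=0$, each $x\in X$ has a holomorphic modular form $A_x$ of weight $2/(\chi\varepsilon_x)$, with a multiplier system, that has order 1 at $x$ and no other zero (see §5). For $\mathrm{SL}_2(\mathbb Z)$ these are $E_4$, $E_6$, $\Delta$ and $E_4^3-j(x)\Delta$. Fix $x_0$ with $e_{x_0}=1$, and put
$$F=\prod_xA_x^{w(x)/n},\qquad k(R)=\frac2{n\chi}\sum_x\frac{w(x)}{\varepsilon_x},\qquad m=\frac1n\sum_x d(x).$$

**Addendum.** In Theorem A(2), $F\cdot\mathrm{Sol}(L)=U_f$ for a holomorphic quasimodular form $f$ of weight $k(R)$ and depth at most $r$. Its multiplier system is that of $A_{x_0}^m\prod_xA_x^{s(x)}$. If $\infty$ is a cusp, one can take $f=Fy_+$, where $y_+$ is the Frobenius solution with the largest exponent at $\infty$.

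For the three groups of [LY], our $F$ and $k(R)$ are their $F$ and $\ell+1$.

**Theorem B.** Let $\Gamma$ and $n$ be arbitrary, and let $R$ be equidistributed. Give $\mathcal M(R)$ the scheme structure defined by the no-logarithm equations. Then there is a finite flat morphism $\mathcal M(R)\to\mathbb C^\delta$ of degree
$$N(R)=\prod_{x\in\Gamma\backslash\mathbb H}\ \frac{\prod_{i<l,\ e_x\mid a_l(x)-a_i(x)}\big(a_l(x)-a_i(x)\big)}{\prod_{i<l,\ e_x\mid l-i}(l-i)},$$
where $i,l$ range over $0,\dots,r$. In particular, $\mathcal M(R)$ is nonempty of pure dimension $\delta$. If $\delta=0$, it has exactly $N(R)$ points counted with multiplicity.

At a non-elliptic point, the factor in $N(R)$ is Weyl's dimension formula for $\mathrm{SL}_n$. For $n=2$, $N(R)$ is the number $\prod 2\kappa_j$ of [LY].

## 3. Necessity

Let $\mathcal P$ be the space of polynomials in $z$ of degree at most $r$, with the action $|_{-r}$. This is the $r$-th symmetric power representation. It is irreducible for $\Gamma$, because $\Gamma$ is Zariski dense in $\mathrm{SL}_2$. A nontrivial unipotent element acts on it by a single Jordan block.

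The next lemma is a form of the standard correspondence between quasimodular and vector-valued forms; compare [P, G].

**Lemma 1.** A function $f$ satisfies (1) if and only if $f=\Phi(1)$ for a $\Gamma$-equivariant linear map $\Phi$ from $\mathcal P$ to the meromorphic functions with the action $|_{k-r}$. If $f\neq0$, then $\Phi$ is an isomorphism onto $U_f$.

*Proof.* Consider the identity
$$\Phi\big((uz+v)^r\big)=\sum_j f_j(z)\,u^j(uz+v)^{r-j}.$$
Both sides are binary forms of degree $r$ in $(u,v)$. So the identity defines a linear map $\Phi$ from given $f_j$, and conversely.

Since $1|_{-r}\gamma=(cz+d)^r$, equation (1) says that $\Phi(1|_{-r}\gamma)=f|_{k-r}\gamma$ for all $\gamma$. The polynomials $1|_{-r}\gamma$ span $\mathcal P$, so this is equivalent to equivariance with $\Phi(1)=f$. The last assertion follows from irreducibility. ∎

We normalize $W_f=\mathrm{Wr}(\Phi(1),\Phi(z),\dots,\Phi(z^r))$. It is a homogeneous polynomial of degree $n$ in $f$, and it is nonzero when $f\ne0$.

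**Lemma 2.** Let $\gamma\in\Gamma$ generate, modulo $\pm I$, the stabilizer of an elliptic point $z_0$ of order $e$. Let $U$ be an $n$-dimensional space of meromorphic germs at $z_0$ that is stable under $|_{-r}\gamma$. Let $b_0<\dots<b_r$ be the orders of its nonzero elements. Then $U\cong\mathcal P$ as $\langle\gamma\rangle$-modules if and only if $\{b_i\}\equiv\{0,\dots,r\}\pmod e$ as multisets.

*Proof.* Use the Möbius coordinate $t=(z-z_0)/(z-\bar z_0)$. Then $\gamma$ becomes $\mathrm{diag}(\zeta,\zeta^{-1})$, where $\zeta^2$ is a primitive $e$-th root of unity. It multiplies $t^b$ by $\zeta^{2b-r}$. Filtering $U$ by order shows that its eigenvalues are $\zeta^{2b_i-r}$. The orders occurring in $\mathcal P$ are $0,\dots,r$. Both actions are semisimple, so the lemma follows. ∎

**Proof of Theorem A(1).** Let $L=L_f$ with $f$ of weight 0. We have
$$\mathrm{Wr}(y_0|_{-r}\gamma,\dots,y_r|_{-r}\gamma)=\mathrm{Wr}(y_0,\dots,y_r)\circ\gamma,$$
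and $\Gamma$ acts on $\mathcal P$ with determinant 1. So $W_f$ is $\Gamma$-invariant. At a cusp it is periodic, and is a polynomial in $z$ with coefficients meromorphic in $q$. It is therefore meromorphic in $q$. Thus $W_f$ is a rational function on $X$.

The space $W_f^{-1/n}U_f$ is independent of the branch of the root, has constant Wronskian, and is preserved by $|_{-r}\gamma$. Hence $L_f$ has single-valued meromorphic coefficients, has no $\partial^{n-1}$ term, and satisfies the required transformation law. Its solutions have moderate growth, so it is Fuchsian by Fuchs' criterion. They have no logarithms on $\mathbb H$.

For $x\in\Gamma\backslash\mathbb H$, let $b_0<\dots<b_r$ be the orders occurring in $U_f$, and put $a_i(x)=b_i-b_0$. Then $W_f$ has order
$$\sum_i(b_i-i)=w(x)+nb_0,$$
so the exponents of $L_f$ are $a_i(x)-w(x)/n$. If $x$ is elliptic, Lemmas 1 and 2 give (A1) with $s(x)=-b_0$.

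At a cusp, the monodromy of $U_f\cong\mathcal P$ is a single unipotent Jordan block. So the exponents of $L_f$ are all congruent to $-\operatorname{ord}_qW_f/n$ modulo $\mathbb Z$. They therefore have the form $a_i(x)-w(x)/n$, with $w(x)\equiv\operatorname{ord}_qW_f\pmod n$.

These computations show that
$$\operatorname{div}_X W_f=\sum_xd(x)\,x+nD\tag{2}$$
for an integral divisor $D$. Taking degrees gives (A2). ∎

## 4. The number $\delta$

Let $K$ be the canonical bundle of $X$. For $j\ge2$, put
$$D_j=\sum_x\Big(j-1-\Big\lfloor\frac{j-1}{e_x}\Big\rfloor\Big)x.$$
The map $h\mapsto h(z)(dz)^j$ identifies $S_{2j}(\Gamma)$ with $H^0(X,K^j(D_j))$. This bundle has degree at least $2g-2+(j-1)\chi>2g-2$. Therefore
$$H^1(X,K^j(D_j))=0,\qquad \dim S_{2j}(\Gamma)=(2j-1)(g-1)+\deg D_j.\tag{3}$$

**Proof of Theorem A(4).** By (3), $\dim S_4=3g-3+\#\{x:e_x>1\}$. Since $\chi>0$, this vanishes exactly for triangle groups. For these groups,
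$$\dim S_{2j}=j-2-\sum_{p=1}^3\Big\lfloor\frac{j-1}{e_p}\Big\rfloor.\tag{4}$$
So $S_6=0$ if and only if $e_1=2$. Given this, $S_8=0$ if and only if $e_2=3$. In that case $e_3\ge7$, and (4) gives $\dim S_{10}=0$ and $\dim S_{12}=1$. ∎

Define
$$\nu(e)=\#\{(i,l):0\le i<l\le r,\ e\mid l-i\}=\sum_{j=2}^n\Big\lfloor\frac{j-1}e\Big\rfloor,$$
with $\nu(\infty)=0$. Summing (4) over $j$ gives, for triangle groups,
$$\sum_{p=1}^3\big(n+2\nu(e_p)\big)=n^2+2-2\delta.\tag{5}$$

## 5. The converse theorem

We use Scott's inequality [S, Theorem 1]. Suppose that a group $G$ is generated by $\gamma_1,\gamma_2,\gamma_3$ with $\gamma_1\gamma_2\gamma_3=1$. Then every finite-dimensional representation $M$ satisfies
$$\sum_{p=1}^3\dim M^{\gamma_p}\le\dim M+\dim M^G+\dim(M^*)^G.\tag{6}$$

**Proof of Theorem A(2).** By part 4, $\Gamma$ is a triangle group, so $X\cong\mathbb P^1$. Let $L\in\mathcal M(R)$.

*Step 1: removing the scalar monodromy.* By (A2), $m$ is an integer. So there is a rational function $\varphi$ on $X$ with divisor $\sum_xd(x)\,x-nm\,x_0$. Put
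$$U=\varphi^{1/n}\,\mathrm{Sol}(L).$$
For $x\ne x_0$, the exponents of $U$ at $x$ are
$$a_i(x)-\frac{w(x)}n+\frac{\varepsilon_xd(x)}n=a_i(x)-s(x).\tag{7}$$
At $x_0$ they are $a_i(x_0)-m$. All these exponents are integers, and there are no logarithms on $\mathbb H$. Since $\mathbb H$ is simply connected, $U$ is an $n$-dimensional space of single-valued meromorphic functions on $\mathbb H$.

Because $\varphi$ is invariant, $U$ is stable under the action $|_{-r}$ of $\Gamma$. By (7) and the Frobenius method, its elements are, at each cusp, polynomials in $z$ with coefficients holomorphic in $q$. In particular, translation at each cusp acts unipotently on $U$.

*Step 2: local comparison with $\mathcal P$.* The element $-I$ acts by $(-1)^r$ on both $U$ and $\mathcal P$. So $G=\Gamma/\pm I$ acts on $M=\mathrm{Hom}(\mathcal P,U)$. Let $\gamma_1,\gamma_2,\gamma_3$ be the standard generators of $G$, with product 1. We claim that
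$$\dim M^{\gamma_p}=n+2\nu(e_p).$$

If $e_p$ is finite, then (7), (A1) and Lemma 2 show that $U\cong\mathcal P$ for the action of a lift of $\gamma_p$. So $\dim M^{\gamma_p}$ is the number of ordered pairs $(i,l)\in\{0,\dots,r\}^2$ with $i\equiv l\pmod{e_p}$. This number is $n+2\nu(e_p)$.

If $e_p=\infty$, take the unipotent lift of $\gamma_p$. Then $\mathcal P\cong\mathbb C[T]/(T-1)^n$, with $T$ acting as $\gamma_p$. An element of $M^{\gamma_p}$ is determined by the image of a cyclic vector. That image is arbitrary, since $(\gamma_p-1)^n=0$ on $U$. So $\dim M^{\gamma_p}=n$, whatever the Jordan type of $\gamma_p$ on $U$ may be.

*Step 3: rigidity.* By (5), (6) and $\delta=0$,
$$\dim\mathrm{Hom}_\Gamma(\mathcal P,U)+\dim\mathrm{Hom}_\Gamma(U,\mathcal P)\ge2.$$
So there is a nonzero equivariant map in at least one direction. It is an isomorphism, because $\mathcal P$ is irreducible and the dimensions agree.

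Let $\Phi:\mathcal P\to U$ be an isomorphism. By Lemma 1 and Step 1, $h=\Phi(1)$ is a meromorphic quasimodular form of weight 0 with $U_h=U$. Its Wronskian is a constant multiple of $\varphi$, so $L_h=L$. ∎

**Proof of the Addendum.** We first construct the $A_x$. Let $J$ be a positive common multiple of the finite $e_x$. Holomorphic forms of weight $2J$ are the sections of $K^J(\sum_x J(1-1/e_x)x)$. This bundle has degree $J\chi$ on $\mathbb P^1$, so it has a section with divisor $J\chi\cdot x_0$. Let $A_{x_0}$ be a $J\chi$-th root of the corresponding form on $\mathbb H$.

For other $x$, put $A_x=(u_xA_{x_0})^{1/\varepsilon_x}$, where $u_x$ is a rational function with divisor $x-x_0$. These forms have the stated weights and zeros.

In Step 1 we may take $\varphi=A_{x_0}^{-nm}\prod_x A_x^{\varepsilon_xd(x)}$. Then
$$F=B\varphi^{1/n},\qquad B=A_{x_0}^m\prod_x A_x^{s(x)}.$$
Thus $f=Bh$ has the stated weight and multiplier system, and $U_f=F\cdot\mathrm{Sol}(L)$. The exponents of this space are $a_i(x)\ge0$ at every $x$, so $f$ is holomorphic.

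If $\infty$ is a cusp, then $f/F$ has no logarithm there. The monodromy at $\infty$ is a single Jordan block, so the logarithm-free solutions form one line. That line is $\mathbb Cy_+$. ∎

## 6. Existence and counting

The local input is the following lemma. It corresponds to the $\mathfrak{sl}_n$ case of [FFR, Theorem 1]. We give an elementary proof.

**Lemma 3.** Let $\theta=t\,d/dt$. Let $D=\sum_{k=0}^rt^kP_k(\theta)$, where the $P_k$ are polynomials with $\deg P_k\le r-k$ for $k\ge1$. If $D$ has $n$ independent solutions in $\mathbb C[[t]]$, then $P_k=0$ for all $k\ge1$.

*Proof.* Otherwise let $\kappa\ge1$ be the largest index with $P_\kappa\ne0$. For large $M$, truncating the solutions modulo $t^M$ gives an $n$-dimensional space $V$ of polynomials of degree less than $M$. The operator $D$ maps $V$ into the span of $t^M,\dots,t^{M+\kappa-1}$.

So $D$ has at least $n-\kappa$ independent polynomial solutions, and hence polynomial solutions of $n-\kappa$ different degrees. Comparing leading terms shows that each such degree is a root of $P_\kappa$. This contradicts $\deg P_\kappa\le n-\kappa-1$. ∎

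**Proof of Theorem B.**

*Step 1: linear parametrization of MODEs.* For $2\le j\le n$, put
$$\mathcal B_j(h)=\sum_{i=0}^{n-j}\binom{n-j}i\frac{(j)_i}{(2j)_i}\,h^{(i)}\,\partial^{\,n-j-i},$$
where $(j)_i$ is the rising factorial. Up to a nonzero constant, $\mathcal B_j(h)y$ is the $(n-j)$-th Rankin–Cohen bracket of $h$ and $y$ in weights $2j$ and $-r$. The covariance of these brackets [Z] is a formal identity, polynomial in the weights. It gives
$$\mathcal B_j(h|_{2j}\sigma)(y|_{-r}\sigma)=(\mathcal B_j(h)y)|_{r+2}\sigma\qquad(\sigma\in\mathrm{SL}_2(\mathbb C)).$$
Bol's identity gives $\partial^n(y|_{-r}\sigma)=(\partial^ny)|_{r+2}\sigma$.

By triangularity, every operator $\partial^n+\sum_{j\ge2} Q_j\partial^{n-j}$ can be written uniquely as
$$L=\partial^n+\sum_{j=2}^n\mathcal B_j(h_j).$$
It is a MODE if and only if each $h_j$ is a meromorphic modular form of weight $2j$, with poles of order at most $j$, that is holomorphic at the cusps. (Decompositions of this kind are classical; see [DIZ].)

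At $x\in\Gamma\backslash\mathbb H$, use the coordinate $t=(z-z_0)/(z-\bar z_0)$ and write
$$h_j(z)(dz)^j=\sum_{k\ge0}c_{j,k}(x)\,t^k\Big(\frac{dt}t\Big)^j.$$
Invariance under the stabilizer gives $c_{j,k}(x)=0$ unless $e_x\mid k$. By covariance, in this coordinate
$$t^nL=\theta(\theta-1)\cdots(\theta-r)+\sum_{j,k}c_{j,k}(x)\,t^kp_{j,k}(\theta),\tag{8}$$
where $p_{j,k}$ is a universal monic polynomial of degree $n-j$. So prescribing exponents with sum $nr/2$ is equivalent to prescribing the $c_{j,0}(x)$. Likewise, prescribing exponents with sum 0 at a cusp is equivalent to prescribing the constant terms of the $h_j$ there.

*Step 2: global coordinates.* Let $\Sigma$ be the finite set of $x$ with $e_x>1$ or $w(x)\ne0$. A member of $\mathcal M(R)$ is nonsingular outside $\Sigma$, since its solutions there are holomorphic with constant nonzero Wronskian.

Let $\mathcal A$ be the set of MODEs that are nonsingular outside $\Sigma$ and have the exponents prescribed by $R$, with logarithms allowed. For these, $h_j(dz)^j$ lies in the space $V_j$ of $j$-differentials on $X$ with poles of order at most $j$ along $\Sigma$.

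Consider the linear map on $V_j$ that records the constant terms at the cusps and the coefficients
$$c_{j,k}(x),\qquad x\in\Sigma\cap(\Gamma\backslash\mathbb H),\quad 0\le k\le j-1,\quad e_x\mid k.$$
These are exactly the principal parts modulo $K^j(D_j)$. So the kernel is $S_{2j}(\Gamma)$, and the map is surjective by (3). Choose a linear splitting for each $j$.

Then $\mathcal A$ is an affine space with two kinds of coordinates:

* the $c_{j,k}(x)$ just listed with $k\ge1$, which we denote collectively by $c$;
* coordinates $\tau_1,\dots,\tau_\delta$ on $\bigoplus_j S_{2j}(\Gamma)$.

Give $c_{j,k}(x)$ degree $k$, and give each $\tau_i$ degree 0. There are $\nu(e_x)$ coordinates at $x$. Their degrees are the differences $l-i$ divisible by $e_x$, for $0\le i<l\le r$, as one sees by putting $l=j-1$ and $i=l-k$.

A coefficient $c_{j,k}(x)$ with $k\ge j$ is an affine-linear function of the coordinates belonging to the same $j$. Hence, as a polynomial on $\mathcal A$,
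$$\deg c_{j,k}(x)\le j-1<k\qquad(k\ge j).\tag{9}$$

*Step 3: the no-logarithm equations.* Fix a non-cusp $x\in\Sigma$ and omit it from the notation. Conjugating (8) by $t^{w/n}$ gives an operator
$$D=\sum_{k\ge0}t^kP_k(\theta),\qquad P_0=\prod_i(\theta-a_i),\qquad P_k=\sum_jc_{j,k}\,p_{j,k}(\theta-w/n)\quad(k\ge1).$$

For each $i$, define a series $y_i=\sum_{\mu\ge a_i}y_{i,\mu}t^\mu$. Set $y_{i,a_i}=1$ and $y_{i,a_l}=0$ for $l>i$. For all other $\mu>a_i$, set
$$y_{i,\mu}=-P_0(\mu)^{-1}\sum_{k\ge1}P_k(\mu-k)\,y_{i,\mu-k}.$$
Then
$$Dy_i=\sum_{l>i}O_{il}\,t^{a_l}$$
for certain polynomials $O_{il}$ in the $c_{j,k}$.

If all $O_{il}$ vanish, the $y_i$ are $n$ independent formal solutions, and they converge by Frobenius' theorem. Conversely, if there are no logarithms, the reduced echelon basis of the solution space satisfies the recursion and so equals $(y_i)$. Thus the no-logarithm equations at $x$ are $O_{il}=0$ for $i<l$.

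Regard all the $c_{j,k}$ with $k\ge1$ temporarily as independent variables of degree $k$. By induction, $y_{i,\mu}$ is homogeneous of degree $\mu-a_i$. So $O_{il}$ is homogeneous of degree $a_l-a_i$.

On $\mathcal A$ only indices $k$ divisible by $e_x$ occur. Hence $O_{il}$ vanishes identically on $\mathcal A$ unless $e_x\mid a_l-a_i$. Discard the pairs that fail this divisibility. Since $R$ is equidistributed, exactly $\nu(e_x)$ equations remain. This equals the number of coordinates at $x$.

*Step 4: leading terms.* Let $\overline O_{il}$ be obtained from $O_{il}$ by setting $c_{j,k}=0$ for all $k\ge j$. It involves only the coordinates at $x$. By (9), on $\mathcal A$ we have
$$O_{il}=\overline O_{il}+(\text{terms of degree}<a_l-a_i).\tag{10}$$

Suppose that all $\overline O_{il}$ vanish at some values of these coordinates. The corresponding operator $D$, with $c_{j,k}=0$ for $k\ge j$, has $n$ independent power series solutions. Also $\deg P_k\le r-k$ for $k\ge1$, because only $j\ge k+1$ contributes. By Lemma 3, $P_k=0$ for all $k\geq1$. For fixed $k$, the $p_{j,k}$ have distinct degrees, so all coordinates at $x$ are zero.

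*Step 5: freeness.* Collect the equations from all $x$, and denote them by $O$, with leading forms $\overline O$. There are as many $\overline O$ as coordinates $c$, and their only common zero is the origin. So they form a homogeneous system of parameters of $\mathbb C[c]$.

A polynomial ring is Cohen–Macaulay. Hence $\mathbb C[c]$ is free over the polynomial ring $\mathbb C[\overline O]$, with a homogeneous basis $b_1,\dots,b_N$. Comparing Hilbert series shows that $N$ is the product of the degrees of the equations divided by the product of the degrees of the coordinates $c$. That is, $N=N(R)$.

The products $b_v\overline O^{\,\alpha}$, with $\alpha$ ranging over multi-indices, form a homogeneous $\mathbb C[\tau]$-basis of $\mathbb C[\tau,c]$. By (10) and induction on degree, the products $b_vO^\alpha$ also form a basis. Those with $\alpha\ne0$ span the ideal $(O)$.

Therefore the coordinate ring $\mathbb C[\tau,c]/(O)$ of $\mathcal M(R)$ is free of rank $N(R)$ over $\mathbb C[\tau]$. ∎

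## 7. Failure of the converse when $\delta>0$

**Lemma 4.** For any $\Gamma$, $n$ and $R$, only finitely many members of $\mathcal M(R)$ are quasimodular.

*Proof.* Let $L_f\in\mathcal M(R)$, with $f$ of weight 0. Changing $s(x)$ by $e_x$ changes $d(x)$ by $n$. So in (2) we may assume $0\le s(x)<e_x$. Then $\sum_xd(x)\,x$ lies in a finite set depending only on $R$.

The $n$-torsion of $\operatorname{Pic}X$ is finite, so (2) leaves only finitely many possibilities for the class of $D$. For a nonzero rational function $u$ we have $W_{uf}=u^nW_f$ and $L_{uf}=L_f$. We may therefore assume that $W_f$ belongs to a fixed finite list of rational functions.

Fix $\varphi$ in this list. By Riemann–Roch, there is a nonzero holomorphic modular form $B$ of some even weight $k$ whose order at every $x$ is at least $(w(x)-\operatorname{ord}_x\varphi)/n$. If $L_f\in\mathcal M(R)$ and $W_f=\varphi$, then
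$$U_{Bf}=B\varphi^{1/n}\,\mathrm{Sol}(L_f)$$
has nonnegative exponents everywhere.

So $Bf$ lies in the space $E$ of holomorphic quasimodular forms of weight $k$ and depth at most $r$. This space is finite-dimensional, since the graded pieces of its depth filtration embed in spaces of holomorphic modular forms. Moreover $W_{Bf}=B^n\varphi$.

The map $h\mapsto W_h$ on $E$ is a homogeneous polynomial map of degree $n$ into a finite-dimensional space, and it vanishes only at 0. Hence $\|W_h\|\ge C\|h\|^n$ for some $C>0$. Its fibres are thus compact affine algebraic sets, and so are finite. This leaves finitely many $f$ for each $\varphi$. ∎

**Proof of Theorem A(3).** By Theorem B, $\mathcal M(R)$ is nonempty of pure dimension $\delta>0$. So it is infinite and has no isolated points. By Lemma 4, only finitely many of its members are quasimodular.

At each cusp, the monodromy is a fixed scalar times a unipotent matrix that depends continuously on $L$. Among unipotent matrices, having a single Jordan block is an open condition. Together with part 1, this proves the last assertion. ∎

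## 8. Two consequences

**Corollary C.** Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $2\le n\le5$. A member of $\mathcal M(R)$ is quasimodular if and only if $R$ is equidistributed and
$$k(R)=\frac{12}n\Big(w(\infty)+\frac{w(i)}2+\frac{w(\rho)}3+\sum_{e_x=1}w(x)\Big)$$
is an even integer. Here $i$ and $\rho$ are the elliptic points. For every $n\ge6$, the exponents do not characterize the quasimodular equations.

*Proof.* Every subset of $\mathbb Z/2$ or $\mathbb Z/3$ is a cyclic interval. So (A1) can be satisfied exactly when $R$ is equidistributed. In that case
$$k(R)=\frac{12}n\sum_x d(x)+6s(i)+4s(\rho),$$
which is an even integer exactly when $n\mid6\sum_x d(x)$.

Condition (A2) implies this divisibility. Conversely, if $2\mid n$, then $s(i)$ is arbitrary, so $\sum d(x)$ can be changed by any multiple of $n/2$. If $3\mid n$, it can likewise be changed by any multiple of $n/3$. So $n\mid6\sum d(x)$ implies that (A2) can be arranged.

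Now apply Theorem A. For $n\ge6$, apply part 3 to the datum of the quasimodular equation $\partial^n=L_1$. ∎

For example, take $n=4$ and $a(\infty)=(0,0,0,0)$. Prescribe $a=(0,1,2,4)$ at some non-elliptic points, with no other singularities in $\mathbb H$.

* With one such point there are 4 equations, counted with multiplicity. None is quasimodular, since $k(R)=3$. So (A2) cannot be omitted.
* With two such points there are 16 equations, counted with multiplicity. All come from quasimodular forms of weight 6.

In order 6, the equations $y^{(6)}=\lambda\Delta y$ all have the same exponents. The one with $\lambda=0$ is quasimodular, but only finitely many of them are.

Finally, we determine exactly how far the original hypothesis of Lin and Yang extends.

**Corollary D.** Let $n=2$. Consider the statement: *if $\gcd(a_1(x),e_x)=1$ at every elliptic point, then every member of $\mathcal M(R)$ is quasimodular.* It is true exactly for the triangle groups of signatures
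$$(2,3,\infty),\ (2,4,\infty),\ (2,6,\infty),\ (2,\infty,\infty),\ (2,4,6),\ (2,6,6).$$

*Proof.* Any such $R$ is equidistributed, so $\mathcal M(R)\neq\emptyset$ by Theorem B. By Theorem A, the statement holds exactly when $\Gamma$ is a triangle group and all such $R$ are admissible.

Condition (A1) means $a_1(x)\equiv\pm1\pmod{e_x}$. Coprimality forces this exactly when $e_x\in\{2,3,4,6\}$.

If some $e_x=2$, changing $s(x)$ by one changes the parity of $\sum d(x)$, so (A2) can always be arranged. If no $e_x$ equals 2, then $R$ determines this parity. It is odd for the datum with $w=1$ at one non-elliptic point and $w=0$ elsewhere.

The hyperbolic signatures that contain 2 and have all entries in $\{2,3,4,6,\infty\}$ are the six listed. ∎
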